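\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\s{\mathfrak{s}}
\newcommand\z{\mathfrak{z}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\cO{\mathcal{O}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bG{\mathbb{G}}
\newcommand\bP{\mathbb{P}}
\newcommand\eps{\epsilon}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\End{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

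\begin{abstract}
Kac conjectured that the Kac--Weisfeiler divisibility, established by Premet for reductive groups, holds for every algebraic group in characteristic $p$: if the coadjoint orbit of $\chi$ has dimension $2d$, then $p^d$ should divide the dimension of each module with $p$-character $\chi$. We disprove this for every prime $p$, using characters with smooth stabilisers. There are counterexamples of dimension three, and counterexamples defined over $\Z$ whose Lie algebras are perfect, have trivial centre and carry a non-degenerate invariant form. The exponent can be wrong by an arbitrarily large amount.

We also prove a divisibility theorem for modules over quantisations in residue characteristic $p$. It implies that the conjecture holds at infinity for every restricted Lie algebra.
\end{abstract}

\title{Counterexamples to Kac's divisibility conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
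\maketitle

\section*{Introduction}

Let $G$ be a connected affine algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with Lie algebra $\g$. Every simple $\g$-module has a $p$-character $\chi\in\g^*$, and the orbit method suggests that the module should quantise the coadjoint orbit $G\chi$. For reductive groups, Weisfeiler and Kac \cite{WK} conjectured that its dimension is divisible by $p^{\frac12\dim G\chi}$, and Premet \cite{Pre} proved this under mild restrictions on $p$. Kac then proposed that reductivity is unnecessary (\cite{Kac}; see also \cite{PS}).

For general $G$ the statement needs some care, because an orbit with non-smooth stabiliser can have odd dimension. One can either replace $\dim G\chi$ with the rank of the form $\chi([-,-])$, or consider only smooth stabilisers, for which the two numbers agree. Every such reading of the conjecture contains the following.

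\begin{conjecture*}[Kac]
If $\chi\in\g^*$ has smooth stabiliser in $G$ and $\dim G\chi=2d$, then every finite-dimensional $\g$-module with $p$-character $\chi$ has dimension divisible by $p^d$.
\end{conjecture*}

We show that this is false in every characteristic. Proposition \ref{threeprop} gives a counterexample with $\dim G=3$, so it does not help to take $p$ large in relation to $\dim G$. Theorem \ref{glthm} gives one-dimensional modules whose $p$-characters have orbits of arbitrarily large dimension. These first examples are elementary, and rely on the centre of $\g$. Our main result, Theorem \ref{mainthm}, shows that the conjecture still fails, by an arbitrarily large power of $p$, when we impose all of the following conditions: $G$ is defined over $\Z$; it has a simply connected semisimple Levi factor for which $p$ is very good; and $\g$ is perfect, has trivial centre, and has a non-degenerate invariant symmetric bilinear form. These include the analogues of the standard hypotheses for Premet's theorem, as found in \cite{Jan}. Our groups depend on $p$, and we make no claim about reductions of a fixed group scheme over $\Z$ at large primes.

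The closest earlier work is that of Premet and Skryabin \cite{PS}. They deformed reduced enveloping algebras to reduced symmetric algebras, and showed for any restricted Lie algebra that the rank form of the divisibility holds for all but finitely many scalar multiples of a given $\chi$. Our examples show that exceptional multiples do occur for algebraic groups. In Theorem \ref{infthm}, we adapt their argument to bound the whole exceptional locus: the characters admitting a module of dimension not divisible by $p^d$ can only approach infinity in directions of rank less than $2d$.

The counterexamples start from the classical fact that a $p$-operation can be modified by a $p$-semilinear map to the centre, as in \cite[Ch.~2]{SF}. This changes $p$-characters without changing modules. The point is that Witt vectors realise such modifications by algebraic groups, with smooth stabilisers at the relevant characters. To remove the centre, we exhibit these groups as little groups of semidirect products, using the description of coadjoint orbits familiar from \cite{Raw}.

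Section \ref{wittsn} contains the Witt vector examples, and Section \ref{semisn} the passage to semidirect products. The positive results are in Section \ref{quantsn}, which is independent of the others.

\subsubsection*{Notation and terminology}

Algebraic groups are smooth and affine over $k$, and stabilisers are scheme-theoretic. For a finite-dimensional restricted Lie algebra $\g$ and $\chi\in\g^*$, we write
\[
U_\chi(\g):=U(\g)/(x^p-x^{[p]}-\chi(x)^p~:~x\in\g),
\]
so modules with $p$-character $\chi$ are $U_\chi(\g)$-modules. The relation is $p$-semilinear in $x$, so may be checked on a basis. If $\mathfrak q\subset\g$ is a restricted subalgebra of codimension $c$, then $U_\chi(\g)$ is free of rank $p^c$ over $U_\chi(\mathfrak q)$. Two $p$-operations on a Lie algebra which agree on a basis are equal. For these facts, see \cite[Chs.~2 and 5]{SF}.

We write $\g_\chi$ for the radical of the alternating form $\chi([-,-])$, and $\rk\chi$ for its rank. When $\g$ is the Lie algebra of $G$, the stabiliser $G_\chi$ has Lie algebra $\g_\chi$, so
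\begin{equation}\label{smootheq}
\dim G\chi\ \ge\ \rk\chi,\quad\text{with equality if and only if $G_\chi$ is smooth.}
\end{equation}

For a matrix $X$, we denote its $p$th power by $X^p$, and the matrix of $p$th powers of its entries by $X^{(p)}$.

\section{Groups of Witt vectors}\label{wittsn}

In this section we calculate the $p$-operations for some groups built from Witt vectors of length two, and read off the first counterexamples.

\subsection{Central modifications of the $p$-operation}

\begin{definition}
Given a restricted Lie algebra $\h$, a finite-dimensional vector space $\z$ and a $p$-semilinear map $\theta\colon\h\to\z$, let $\h_\theta$ be the Lie algebra $\h\oplus\z$, with $\z$ central and with $p$-operation
\[
(x,z)^{[p]}:=(x^{[p]},\theta(x)).
\]
\end{definition}

\begin{lemma}\label{twistlemma}
For $\chi=(\psi,\zeta)\in\h^*\oplus\z^*$, define $\psi'\in\h^*$ by
\[
\psi'(x)^p=\psi(x)^p+\zeta(\theta(x)).
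\]
Then $U_{\psi'}(\h)$ is the quotient of $U_\chi(\h_\theta)$ by a nilpotent ideal. In particular, if $\psi'=0$ then $U_\chi(\h_\theta)$ has a one-dimensional module.
\end{lemma}
\begin{proof}
For $z\in\z$, the element $z-\zeta(z)$ of $U_\chi(\h_\theta)$ is central and its $p$th power is $0$. Modulo these elements, the remaining relations are $x^p-x^{[p]}-\zeta(\theta(x))=\psi(x)^p$ for $x\in\h$, and these define $U_{\psi'}(\h)$. When $\psi'=0$, we take the trivial $\h$-module.
\end{proof}

Recall that the ring scheme $W_2$ over $k$ is the affine plane with operations
\begin{align*}
(a,b)+(a',b')&=\Big(a+a',\ b+b'-\sum_{0<i<p}\tfrac1p\tbinom pi a^ia'^{\,p-i}\Big),\\
(a,b)\cdot(a',b')&=(aa',\ a^pb'+a'^{\,p}b).
\end{align*}

\begin{lemma}\label{wittlemma}
Let $x,y$ be the basis for the Lie algebra of the additive group $W_2$ given by the tangent vectors $\partial_a,\partial_b$ at the origin. Then $x^{[p]}=y$ and $y^{[p]}=0$.
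\end{lemma}
\begin{proof}
The corresponding invariant derivations are $x=\partial_a-a^{p-1}\partial_b$ and $y=\partial_b$. Thus $y^p=0$, while $x^p(a)=0$ and $x^p(b)=-(p-1)!=1$.
\end{proof}

\subsection{A counterexample of dimension three}

\begin{proposition}\label{threeprop}
Let $G=\bG_m\ltimes W_2$, for the action $t\cdot(a,b)=(ta,t^pb)$. There is a character $\chi\in\g^*$ with smooth stabiliser and two-dimensional orbit such that $U_\chi(\g)$ has a one-dimensional module.
\end{proposition}
\begin{proof}
Let $h$ be the standard generator for the Lie algebra of $\bG_m$. Since $\Ad(t)x=tx$ and $\Ad(t)y=t^py$, Lemma \ref{wittlemma} gives
\[
[h,x]=x,\quad [h,y]=[x,y]=0,\qquad h^{[p]}=h,\quad x^{[p]}=y,\quad y^{[p]}=0.
\]
Set $\chi(h)=0$, $\chi(x)=1$ and $\chi(y)=-1$, so $\rk\chi=2$.

The commutator of $t\in\bG_m$ with $(0,b)$ is $(0,(t^p-1)b)$, which vanishes for $t=1+\eps$ with $\eps^2=0$. The one-dimensional subgroup $\{(0,b)\}$ therefore acts trivially on $\g$, so $\dim G\chi\le2$. By \eqref{smootheq}, the orbit has dimension $2$ and the stabiliser is smooth.

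Finally, let $h$ and $x$ act on $k$ by $0$, and $y$ by $-1$. This is a $\g$-module, on which $h^p-h$, $x^p-y$ and $y^p$ act by $0$, $1$ and $(-1)^p$ respectively. It thus has $p$-character $\chi$.
\end{proof}

\subsection{General linear groups over $W_2$}

Write $\Gamma_n$ for the algebraic group $R\mapsto\GL_n(W_2(R))$, the Greenberg transform \cite{Gre} of $\GL_n$. It is open in an affine space of dimension $2n^2$, so is smooth and connected. We identify its Lie algebra with $\gl_n\oplus\gl_n$ as a vector space, by sending $(X,Y)$ to the $k[\eps]/\eps^2$-valued point $1+(\eps X_{ij},\eps Y_{ij})_{ij}$.

\begin{lemma}\label{gllemma}
For $\gamma\in\Gamma_n(k)$ with image $g\in\GL_n(k)$, we have
\[
\Ad(\gamma)(X,Y)=\big(gXg^{-1},\ g^{(p)}Y(g^{(p)})^{-1}\big).
\]
The bracket and $p$-operation are given by
\[
[(X,Y),(X',Y')]=([X,X'],0),\qquad (X,Y)^{[p]}=(X^p,X^{(p)}).
\]
\end{lemma}
\begin{proof}
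Witt vectors of the form $(\eps a,\eps b)$ add componentwise, and
\[
(c,c')\cdot(\eps a,\eps b)=(\eps ca,\eps c^pb).
\]
This gives the adjoint action. Differentiating gives the bracket, because $g\mapsto g^{(p)}$ has zero derivative.

The proposed formula for $[p]$ defines a $p$-operation, namely that of $(\gl_n)_\theta$ for $\theta(X)=X^{(p)}$, so we need only check it on a basis. The kernel of $\Gamma_n\to\GL_n$ is a vector group, so $(0,Y)^{[p]}=0$. For $i\ne j$, the homomorphism $W_2\to\Gamma_n$ given by $w\mapsto1+we_{ij}$ combines with Lemma \ref{wittlemma} to give $(e_{ij},0)^{[p]}=(0,e_{ij})$.

For the diagonal entries, consider the homomorphism $\bG_m\to\Gamma_n$ placing $(t,0)$ in position $(i,i)$. Since $(1+\eps,0)=(1,0)+(\eps,\eps)$, its derivative sends the standard generator to $(e_{ii},e_{ii})$, and that element is therefore fixed by $[p]$. As $(0,e_{ii})$ is central and killed by $[p]$, we obtain $(e_{ii},0)^{[p]}=(e_{ii},e_{ii})$.
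\end{proof}

\begin{definition}\label{chidef}
For $A\in\gl_n$, define a linear form on the Lie algebra of $\Gamma_n$ by
\[
\chi_A(X,Y):=\tr(AX)-\tr(A^{(p)}Y).
\]
\end{definition}

\begin{theorem}\label{glthm}
For every $A\in\gl_n$, the stabiliser of $\chi_A$ in $\Gamma_n$ is smooth, its orbit has the same dimension as the conjugacy class of $A$, and there is a one-dimensional module with $p$-character $\chi_A$.
\end{theorem}
\begin{proof}
Let $e$ be the dimension of the conjugacy class. The centraliser of $A$ in $\GL_n$ is open in its centraliser in $\gl_n$, so $e=\dim[A,\gl_n]$. Since $\tr(A[X,X'])=\tr([A,X]X')$, Lemma \ref{gllemma} gives $\rk\chi_A=e$. It also gives $\gamma\chi_A=\chi_{gAg^{-1}}$, so the orbit of $\chi_A$ is the image of the conjugacy class under a morphism, and has dimension at most $e$. The first two statements now follow from \eqref{smootheq}.

The last statement follows from Lemma \ref{twistlemma}, because
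\[
\tr(AX)^p-\tr(A^{(p)}X^{(p)})=0.\qedhere
\]
\end{proof}

\begin{remark}\label{nilprmk}
When $A$ is regular nilpotent, the orbit of $\chi_A$ has dimension $n^2-n$ and contains $\chi_{tA}$ for all $t\ne0$, so has $0$ in its closure. Thus the conjecture fails even on the null cone of $\g^*$.
\end{remark}

For the next section we need a group with no non-trivial homomorphisms to $\bG_m$.

\begin{corollary}\label{slcor}
Take $n\ge2$ prime to $p$, and let $S_n\subset\Gamma_n$ be the subgroup $R\mapsto\SL_n(W_2(R))$, with Lie algebra $\s_n$. Then $S_n$ is smooth, and every homomorphism $S_n\to\bG_m$ is trivial. There exists $\psi\in\s_n^*$ of rank $n^2-n$, with smooth stabiliser, such that $U_\psi(\s_n)$ has a one-dimensional module.
\end{corollary}
\begin{proof}
As a scheme, $\Gamma_n\cong S_n\times\Gamma_1$, so $S_n$ is smooth and connected. Because $W_2(k)$ is a local ring, $S_n(k)$ is generated by elementary matrices. These have $p$-power order, so there are no non-trivial homomorphisms to $\bG_m$.

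Let $\psi$ be the restriction of $\chi_A$, for $A$ regular. The subalgebra $\s_n$ is defined by $\tr X=\tr Y=0$. As $p\nmid n$, pairs of scalar matrices form a central complement to it, so $\rk\psi=n^2-n$. On the other hand, $\dim S_n\psi\le\dim\Gamma_n\chi_A=n^2-n$, so the stabiliser is smooth by \eqref{smootheq}. We obtain the module by restricting that of Theorem \ref{glthm}.
\end{proof}

\section{Semidirect products}\label{semisn}

We now show that any failure of divisibility for a little group is inherited by a semidirect product, and use this to eliminate the special features of the examples above.

\subsection{Induction from little groups}

Let $H$ be an algebraic group and $V$ a finite-dimensional representation, regarded as a vector group. Set $G:=H\ltimes V$, so $\g=\h\ltimes V$ with $V^{[p]}=0$.

\begin{proposition}\label{indprop}
Take $v\in V^*$ whose stabiliser $S\subset H$ is smooth, of codimension $c$ and with Lie algebra $\s$. Take $\psi\in\s^*$ with smooth stabiliser in $S$, choose an extension $\tilde\psi\in\h^*$, and set $\chi:=(\tilde\psi,v)\in\g^*$. Then $G_\chi$ is smooth, and
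\[
\dim G\chi=2c+\dim S\psi.
\]
If $U_\psi(\s)$ has a module of dimension $m$, then $U_\chi(\g)$ has a module of dimension $p^cm$.
\end{proposition}
\begin{proof}
Define $\mu\colon V\to\h^*$ by $\mu(u)(x):=v(xu)$. The kernel of its transpose is $\s$, so the image of $\mu$ is the annihilator $\s^\perp$, of dimension $c$. We have
\[
\chi([(x,u),(x',u')])=\tilde\psi([x,x'])+v(xu')-v(x'u).
\]
Thus $(x,u)\in\g_\chi$ if and only if $x\in\s$ and $\tilde\psi([x,-])=\mu(u)$. For $x\in\s$, this equation has a solution $u$ exactly when $x\in\s_\psi$, and the solutions then form a coset of $\ker\mu$. Hence $\dim\g_\chi=\dim\s_\psi+\dim V-c$, which gives
\[
\rk\chi=2c+\rk\psi=2c+\dim S\psi.
\]

Next, consider the variety
\[
\Sigma:=\{(\phi,v)\in\g^*~:~\phi|_\s\in S\psi\},
\]
of dimension $c+\dim S\psi$. It is stable under $S$. It is also stable under $V$, which acts by translating $\phi$ by elements of $\mu(V)=\s^\perp$. Therefore $G\chi$ lies in the image of $H\times^S\Sigma$, so $\dim G\chi\le2c+\dim S\psi$. The first statement follows from \eqref{smootheq}.

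Finally, let $N$ be a $U_\psi(\s)$-module. Since $v(\s V)=0$, letting each $u\in V$ act by the scalar $v(u)$ makes $N$ a module for $\mathfrak q:=\s\ltimes V$. As $u^{[p]}=0$, its $p$-character is $\chi|_{\mathfrak q}$. The induced module $U_\chi(\g)\otimes_{U_\chi(\mathfrak q)}N$ has dimension $p^c\dim N$.
\end{proof}

\begin{lemma}\label{chevlemma}
Let $S\subset\SL_N$ be a closed subgroup over $k$ with no non-trivial homomorphisms to $\bG_m$. Then there is a representation $E$ of $\SL_N$ on a free $\Z$-module of finite rank, and a non-zero vector $e\in E_k$, such that $S$ is the stabiliser both of $e$ and of the line $ke$.
\end{lemma}
\begin{proof}
By Chevalley's theorem \cite[Theorem 4.27]{Mil}, $S$ is the stabiliser of a line $ke$ in some finite-dimensional representation $E'$ over $k$. It acts on that line by a character, so fixes $e$.

Matrix coefficients embed $E'$ in $k[\SL_N]^{\oplus m}$ for some $m$. Let $P_j\subset\Z[\SL_N]$ be the subrepresentation spanned by polynomials of degree at most $j$ in the matrix entries. For a monomial order refining degree, $\det-1$ has leading coefficient $\pm1$. The monomials not divisible by its leading monomial thus form a $\Z$-basis of $\Z[\SL_N]$, and those of degree at most $j$ form a basis of $P_j$. It follows that $k[\SL_N]$ is the increasing union of the spaces $P_j\otimes k$, and we take $E=P_j^{\oplus m}$ for $j$ large.
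\end{proof}

\subsection{Perfect Lie algebras with invariant forms}

\begin{theorem}\label{mainthm}
For every prime $p$ and every integer $a\ge1$, there exist a connected algebraic group $G$ over $k$ and a character $\chi\in\g^*$ with the following properties.
\begin{enumerate}
\item $G$ is the base change of a smooth affine group scheme over $\Z$, and is a semidirect product of $\SL_N\times\SL_N$ with a unipotent group, where $p\nmid N$.
\item $\g$ is perfect, has trivial centre, and carries a non-degenerate $G$-invariant symmetric bilinear form.
\item The stabiliser $G_\chi$ is smooth.
\item Writing $\dim G\chi=2d$, there is a $U_\chi(\g)$-module of dimension $p^c$ for some integer $c\le d-a$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $n$ prime to $p$ with $\binom n2\ge a$, and take $(S_n,\psi)$ from Corollary \ref{slcor}. Any faithful representation of $S_n$ has trivial determinant. Adding trivial summands, we obtain a closed embedding $S_n\subset\SL_N$ with $N\ge3$ and $p\nmid N$. Take $(E,e)$ as in Lemma \ref{chevlemma}, and set
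\[
H:=\SL_N\times\SL_N,\qquad V^*:=E_k\otimes k^N,\qquad v:=e\otimes f.
\]
Here $f$ is the first basis vector of $k^N$, and the two factors of $H$ act on the respective tensor factors.

We first find the stabiliser of $v$. Suppose that $(g,g')\in H(R)$ satisfies $ge\otimes g'f=e\otimes f$, for a $k$-algebra $R$. Taking the first co-ordinate in $R^N$ gives $g'_{11}\cdot ge=e$. Thus $g'_{11}$ is a unit and $g$ stabilises the line $Re$, so $g\in S_n(R)$ and $ge=e$, whence $g'f=f$. The stabiliser is therefore $S:=S_n\times P$, where $P\cong\SL_{N-1}\ltimes\bG_a^{N-1}$ is the stabiliser of $f$. In particular, it is smooth; let $c$ be its codimension in $H$.

Extend $\psi$ by $0$ on the Lie algebra of $P$. It still has smooth stabiliser and rank $n^2-n$, and is the $p$-character of a one-dimensional module. For $G_1:=H\ltimes V$, Proposition \ref{indprop} now gives $\chi_1\in\g_1^*$ with smooth stabiliser and
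\[
\dim G_1\chi_1=2c+n^2-n,
\]
together with a $U_{\chi_1}(\g_1)$-module of dimension $p^c$.

By our choice of $N$, the Lie algebra $\h$ is perfect with trivial centre. As a module for the second copy of $\mathfrak{sl}_N$, the space $V$ is a sum of copies of $(k^N)^*$, so $\h V=V$ and $V^\h=0$. Hence $\g_1$ is perfect with trivial centre.

To obtain an invariant form, set $G:=G_1\ltimes\g_1^*$ and $\chi:=(\chi_1,0)$. A second application of Proposition \ref{indprop}, this time with $v=0$, shows that $G_\chi$ is smooth, that $d=c+\binom n2$, and that $U_\chi(\g)$ has a module of dimension $p^c$. This proves (3) and (4). The constructions of $G_1$ and $G$ make sense over $\Z$, because $E$ is defined there, so (1) holds.

For (2), the subspace $\g_1\cdot\g_1^*$ is the annihilator of the centre of $\g_1$, so is the whole of $\g_1^*$. The invariants $(\g_1^*)^{\g_1}$ form the annihilator of $[\g_1,\g_1]$, so vanish. Thus $\g$ is perfect with trivial centre. Finally, the symmetric form
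\[
\langle(x,\xi),(x',\xi')\rangle:=\xi(x')+\xi'(x)
\]
on $\g=\g_1\ltimes\g_1^*$ is non-degenerate and $G_1$-invariant. An element $\eta$ of the vector group $\g_1^*$ sends $(x,\xi)$ to $(x,\xi+\eta([x,-]))$. This changes the form by $\eta([x,x'])+\eta([x',x])=0$, so the form is $G$-invariant.
\end{proof}

\begin{remark}
Any simple subquotient of the module in (4) has dimension at most $p^{d-a}$. Thus the weaker assertion that simple modules have dimension at least $p^d$ is also false for these groups.
\end{remark}

\section{Divisibility for quantisations}\label{quantsn}

This section establishes a form of the conjecture which holds without any hypotheses on $\g$. The method, degenerating a matrix algebra to a Poisson algebra and calculating the dimension of the latter, is that of Premet and Skryabin \cite{PS}. We apply it over a discrete valuation ring, which allows us to follow arbitrary arcs in $\g^*$.

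\subsection{Finite Poisson algebras}

For a Poisson $k$-algebra $R$ and a $k$-point $x\colon R\to k$, the rank of $R$ at $x$ means the rank of the alternating form $(a,b)\mapsto x(\{a,b\})$. It is unchanged on passing to a Poisson quotient through which $x$ factors.

The following is standard, and we include a proof because the operators are not assumed to commute.

\begin{lemma}\label{freelemma}
Let $T=k[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p)$, and let $N$ be a finite $T$-module with $k$-linear operators $D_1,\ldots,D_r$ satisfying $D_i(tn)=(\partial_it)n+tD_in$. Then $N$ is free.
\end{lemma}
\begin{proof}
Let $\n\subset T$ be the maximal ideal, and choose a surjection $F\to N$ from a finite free module with kernel $J\subset\n F$. Lift each $D_i$ to $F$ by choosing lifts on a basis and extending by the Leibniz rule. The lifts preserve $J$.

If $J\ne0$, take the largest $j\ge1$ with $J\subset\n^jF$, and an element $u\in J$ whose homogeneous component $u_j$ of degree $j$ is non-zero. Then $D_iu\equiv\partial_iu_j$ modulo $\n^jF$. All exponents in $u_j$ are less than $p$, so $\partial_iu_j\ne0$ for some $i$. This contradicts $D_iu\in J$.
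\end{proof}

\begin{lemma}\label{poisslemma}
If a finite-dimensional Poisson $k$-algebra $R$ has rank at least $2d$ at every point, then $p^{2d}$ divides $\dim R$.
\end{lemma}
\begin{proof}
Derivations kill idempotents, so we may assume that $R$ is local. Choose $x_1,\ldots,x_{2d}$ in the maximal ideal for which the matrix $(\{x_i,x_j\})$ is invertible. Suitable $R$-linear combinations of the derivations $\{x_i,-\}$ then give derivations $D_i$ with $D_ix_j=\delta_{ij}$. These preserve the nilpotent ideal $I=(x_1^p,\ldots,x_{2d}^p)$, and we apply Lemma \ref{freelemma} to each quotient $I^m/I^{m+1}$.
\end{proof}

\subsection{Modules over quantisations}

Let $\cO$ be a complete discrete valuation ring with maximal ideal $\m$, residue field $k$ and fraction field $K$ of any characteristic. Fix a non-zero element $\hbar\in\m$.

\begin{definition}
A quantisation over $\cO$ is a flat associative $\cO$-algebra $A$ with $[A,A]\subset\hbar A$. Its classical limit is the commutative algebra $A_0:=A/\m A$, with the Poisson bracket induced by $\hbar^{-1}[-,-]$.
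\end{definition}

\begin{proposition}\label{quantprop}
Let $A$ be a quantisation over $\cO$, and $M$ an $A$-module which is free of finite rank $m$ over $\cO$. If $A_0$ has rank at least $2d$ at each point in the support of $M/\m M$, then $p^d$ divides $m$.
\end{proposition}
\begin{proof}
Replacing $\cO$ with its integral closure in a finite extension of $K$, and keeping the same element $\hbar$, changes neither the Poisson algebra $A_0$ nor the module $M/\m M$. We may thus assume that the composition factors of $M\otimes K$ are absolutely simple. Intersecting a composition series with $M$ gives a filtration with $\cO$-free quotients, each satisfying the hypothesis. We may therefore assume that $M\otimes K$ is itself absolutely simple.

Let $B$ be the image of $A$ in $\End_\cO(M)$. By Burnside's theorem, $B$ is free of rank $m^2$ over $\cO$. It is a quantisation, and $B_0$ is a Poisson quotient of $A_0$.

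Every point of $B_0$ lies in the support of $M/\m M$. Otherwise some non-zero idempotent of $B_0$ would kill $M/\m M$. As $\cO$ is complete, it would lift to an idempotent $e\in B$ with $eM\subset\m M$, forcing $eM=0$ and contradicting $B\subset\End_\cO(M)$. Lemma \ref{poisslemma} now shows that $p^{2d}$ divides $\dim B_0=m^2$.
\end{proof}

\subsection{The conjecture at infinity}

Let $\g$ be any finite-dimensional restricted Lie algebra over $k$.

\begin{definition}
For $d\ge1$, let $X_d\subset\g^*$ be the set of characters $\chi$ for which $U_\chi(\g)$ has a finite-dimensional module of dimension not divisible by $p^d$.

The asymptotic cone of a constructible set $X\subset\g^*$ consists of $0$ and the non-zero $\eta\in\g^*$ for which $[\eta:0]$ lies in the closure of $X$ in $\bP(\g^*\oplus k)$.
\end{definition}

In its rank form, the conjecture would say that $X_d$ is contained in the cone $\{\eta:\rk\eta<2d\}$.

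\begin{theorem}\label{infthm}
The set $X_d$ is constructible, and every element of its asymptotic cone has rank less than $2d$. In particular,
\[
\dim X_d\le\dim\{\eta\in\g^*~:~\rk\eta<2d\}.
\]
\end{theorem}
\begin{proof}
Fix a basis $x_1,\ldots,x_r$ of $\g$. Let $R_m$ be the variety of pairs $(\rho,\chi)$, where $\chi\in\g^*$ and $\rho\colon\g\to\gl_m$ is a Lie algebra homomorphism with
\[
\rho(x_i)^p-\rho(x_i^{[p]})=\chi(x_i)^p\quad\text{for all }i.
\]
A module of dimension not divisible by $p^d$ has a simple subquotient with the same property, and simple modules have dimension at most $p^r$. Thus $X_d$ is the union of the images of the varieties $R_m$ with $m\le p^r$ and $p^d\nmid m$, so is constructible.

Take $\eta\ne0$ in the asymptotic cone. Then $[\eta:0]$ lies in the closure of the image of one of these varieties $R_m$. By curve selection, there is a point $(\rho,\chi)$ of $R_m$ over $K=k((t))$ such that $[\chi:1]$ specialises to $[\eta:0]$. Writing $\cO=k[[t]]$, this means that $\hbar\chi$ is integral and reduces to $\eta$, for some non-zero $\hbar\in\m$.

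Let $A\subset\End(K^m)$ be the $\cO$-algebra generated by the elements $a_i:=\hbar\rho(x_i)$. These satisfy
\[
[a_i,a_j]=\hbar\cdot\hbar\rho([x_i,x_j]),\qquad
a_i^p=\hbar^{p-1}\cdot\hbar\rho(x_i^{[p]})+(\hbar\chi(x_i))^p,
\]
where each term $\hbar\rho(x)$ is a $k$-linear combination of the generators. Hence $A$ is a quantisation, spanned over $\cO$ by the ordered monomials with all exponents less than $p$. The $A$-module $M:=A\cdot\cO^m\subset K^m$ is thus free of rank $m$ over $\cO$.

In $A_0$ we have $a_i^p=\eta(x_i)^p$, so $A_0$ has just one point. At that point, $\{a_i,a_j\}$ takes the value $\eta([x_i,x_j])$. Proposition \ref{quantprop} then shows that $p^{\frac12\rk\eta}$ divides $m$, so $\rk\eta<2d$.

The final statement follows because a non-empty constructible set has the same dimension as its asymptotic cone.
\end{proof}

\begin{corollary}\label{infcor}
Let $G$ be an algebraic group, take $\chi\in\g^*$, and let $\eta$ lie in the asymptotic cone of $G\chi$. Then $p^{\frac12\rk\eta}$ divides the dimension of every finite-dimensional $U_\chi(\g)$-module.
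\end{corollary}
\begin{proof}
Write $\rk\eta=2d$; we may assume $d\ge1$. The set $X_d$ is $G$-stable. If it contained $\chi$, its asymptotic cone would contain $\eta$, contradicting Theorem \ref{infthm}.
\end{proof}

\begin{remark}
Intersecting $X_d$ with a line through the origin, Theorem \ref{infthm} recovers the result of \cite{PS} on generic multiples of $\chi$, and hence the conjecture for orbits which are stable under scaling. The orbits of Remark \ref{nilprmk} are instead stable under a $\bG_m$-action with weights $1$ and $p$. Their asymptotic cones lie in the summand of weight $p$, where all linear forms have rank $0$. The bound of Corollary \ref{infcor} is therefore attained in these examples.
\end{remark}

\begin{thebibliography}{Raw}

\bibitem[Gre]{Gre} M.~J. Greenberg, Schemata over local rings, \emph{Ann. of Math.} (2) 73 (1961), 624--648.

\bibitem[Jan]{Jan} J.~C. Jantzen, Representations of Lie algebras in prime characteristic, in \emph{Representation theories and algebraic geometry}, Kluwer, 1998, 185--235.

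\bibitem[Kac]{Kac} V.~G. Kac, review of \cite{Pre}, \emph{Mathematical Reviews}, MR1345285.

\bibitem[Mil]{Mil} J.~S. Milne, \emph{Algebraic groups}, Cambridge University Press, 2017.

\bibitem[Pre]{Pre} A. Premet, Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture, \emph{Invent. Math.} 121 (1995), 79--117.

\bibitem[PS]{PS} A. Premet and S. Skryabin, Representations of restricted Lie algebras and families of associative $\mathcal L$-algebras, \emph{J. Reine Angew. Math.} 507 (1999), 189--218.

\bibitem[Raw]{Raw} J.~H. Rawnsley, Representations of a semi-direct product by quantization, \emph{Math. Proc. Cambridge Philos. Soc.} 78 (1975), 345--350.

\bibitem[SF]{SF} H. Strade and R. Farnsteiner, \emph{Modular Lie algebras and their representations}, Marcel Dekker, 1988.

\bibitem[WK]{WK} B.~Yu. Weisfeiler and V.~G. Kac, Irreducible representations of Lie $p$-algebras, \emph{Funct. Anal. Appl.} 5 (1971), 111--117.

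\end{thebibliography}

\end{document}
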